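\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\bf Signature change and exact vacuum condensation\\ in divergence theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyse, without truncation, the divergence equation that has been used to relate signature change to vacuum condensation. The Higgs potential previously obtained from it is absent from the exact theory. What condenses is the current. In a Lorentzian domain with compact space sections, every finite-energy solution has a limiting order parameter, and we give a necessary and sufficient condition for it to be non-zero. Every weak non-constant field on a compact Euclidean domain condenses after a change to Lorentzian signature. On the three-sphere, every sufficiently small smooth inhomogeneity causes condensation, even when the homogeneous background would relax to the trivial vacuum. For inhomogeneities of fixed shape the condensation is complete, and we find the exact asymptotics of the time it takes.
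\end{abstract}

\section{Introduction}

Metrics of changing signature entered cosmology through the work of Hartle and Hawking and of Sakharov \cite{HHS}. Classical solutions of this kind soon followed \cite{CSC}, together with rival junction conditions for fields at the surface of change \cite{DMT,Hay}. Homogeneous examples are still being constructed, for instance in scalar--tensor gravity \cite{Hey}.

A second line of work ties the signature to the state of a field. Percacci and Greensite used expectation values and effective potentials for this purpose \cite{PG}. Mukohyama and Uzan obtained Lorentzian dynamics from the gradient of a clock field on a Riemannian manifold \cite{MU}.

We are concerned with the connection provided by {\it divergence theory}. Salehi \cite{Sal} coupled a scalar field to an internal vector by prescribing the divergence of a current. Salehi and Sepangi \cite{SS} related a variant of this law to signature change. Darabi \cite{Dar} then placed the signature in the cubic term of Salehi's law. He argued that a Higgs potential appears, that its vacuum condenses when the signature becomes Lorentzian, and that the excitations have a squared mass of order $1/R^2$, where $R$ is the size of the universe. In \cite{Sal,Dar} the potential is reached by dropping non-linear terms and replacing the field by its average in selected places. To our knowledge, condensation has not been established for the field equation itself.

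In this paper we establish it, for inhomogeneous fields and with no approximation. The condensate turns out to be a constant value of the current, as in ghost condensation \cite{ghost}. Theorem 1 constructs the order parameter for arbitrary finite-energy data. Theorem 2 shows that, near the homogeneous states of a spherical universe, only exactly homogeneous states can escape condensation. Theorem 3 is the exact version of the statement that signature change causes condensation. The mass scale of \cite{Sal,Dar} does not survive the exact treatment.

Without its cubic term, the Lorentzian equation is the one for which John proved blow-up in flat space \cite{John}. Blow-up for power non-linearities on compact Lie groups is known under sign conditions on the data \cite{Pal}, and Theorem 2 needs no such condition. Weak convergence of waves under non-monotone damping was studied in \cite{weak}, but our damping vanishes at two velocities and can leave a mixture of phases. We borrow the standard equipartition multiplier and the method of normal forms, due to Shatah and applied on spheres by Delort and Szeftel \cite{NF}.

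\section{The model}

Let $\phi$ be a real scalar field without zeros, $N^\mu$ the internal vector and $l_0$ the universal length. The current is
\begin{equation}
J_\mu=-\tfrac12\,\phi\stackrel{\leftrightarrow}{\partial_\mu}\phi^{-1}=\partial_\mu\sigma,\qquad \sigma=\ln|\phi| ,
\end{equation}
and the divergence law of \cite{Dar} reads
\begin{equation}
\nabla_\mu J^\mu=u^2+g\,l_0\,u^3,\qquad u=N^\mu J_\mu . \label{law}
\end{equation}
Here $g>0$ in a Euclidean domain and $g<0$ in a Lorentzian one.

Equation (\ref{law}) is invariant under $\phi\to c\phi$ for every $c\neq0$. Every non-zero constant solves it, in either signature, and the linearized equation about a constant is $\Box\,\delta\phi=0$. There is therefore no potential with isolated minima. The one in \cite{Dar} comes from the approximation $J_\mu\propto N_\mu\phi/\bar\phi$, which fails at those very minima, since a constant field has $J_\mu=0$. A condensate has to be sought in $J_\mu$.

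Let $\Sigma$ be a closed connected Riemannian three-manifold. The Lorentzian domain is $[0,\infty)\times\Sigma$, with the static product metric and $N=\partial_t$. A flat torus describes periodic fields in Minkowski space, and a sphere describes a closed universe of radius $R$. We take the Lorentzian value of $\ell=|g|l_0$ as the unit of length. Then (\ref{law}) becomes
\begin{equation}
\sigma_{tt}-\Delta\sigma=f(u),\qquad u=\sigma_t,\qquad f(u)=u^2(1-u). \label{wave}
\end{equation}
We call $J_\mu=0$ the {\it trivial vacuum} and $J_\mu=N_\mu/\ell$, that is $\phi\propto e^{t/\ell}$, the {\it condensate}. Homogeneous solutions obey $\dot u=f(u)$. They tend to the condensate if $u(0)>0$, and to the trivial vacuum if $u(0)\le0$.

Since $f(u)=-(u-\frac13)^3+\frac13u-\frac1{27}$, equation (\ref{wave}) is a Lipschitz perturbation of the wave equation with monotone cubic damping. By the standard theory \cite{LS}, all data in $H^1\times L^2$ have a unique global solution with $(\sigma,u)\in C([0,\infty);H^1\times L^2)$ and $u\in L^4([0,t]\times\Sigma)$ for every $t$. It is a limit of strong solutions in these norms, which justifies the integral identities below. We call it a {\it finite-energy solution}. For $j=2,4$ the space $H^j(\Sigma)$ is an algebra. Data in $H^{j+1}\times H^j$ therefore keep their regularity, with continuous dependence, as long as $u$ is bounded in $H^2$.

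Now let $X$ be a compact connected Riemannian four-manifold. Let $N$ be any smooth vector field on it that equals the outward unit normal on $\partial X$. Here (\ref{law}) can be written as
\begin{equation}
\Delta_X\sigma-(u+gl_0u^2)\,N^\mu\partial_\mu\sigma=0 . \label{ell}
\end{equation}
This is an elliptic equation with no term of order zero. By the strong maximum principle and Hopf's lemma \cite{GT}, a $C^2$ solution is constant if $X$ is closed, or if $u=0$ on $\partial X$. The difference of two solutions satisfies an equation of the same type, so a solution is fixed by its boundary values. A Euclidean domain thus carries a current only if its boundary supplies one.

\section{Symmetry breaking}

\subsection{The order parameter}

Write $\av{\cdot}$ for the average over $\Sigma$, and set
\[
m=\av u,\qquad \rho=\sigma-\av\sigma,\qquad d=\av{u^2(1-u)^2},
\]
\begin{equation}
Q=m-\tfrac12\av{u^2+|\nabla\sigma|^2}=\tfrac12-\tfrac12\av{(1-u)^2+|\nabla\sigma|^2}. \label{Q}
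\end{equation}
Multiplying (\ref{wave}) by $1$ and by $1-u$ gives
\begin{equation}
\dot m=\av{f(u)},\qquad \dot Q=d\ge0 . \label{mono}
\end{equation}
Hence $Q$ increases to a limit $Q_\infty\le\frac12$, and $\int_0^\infty d\,dt<\infty$. By (\ref{Q}) and the Sobolev inequality, $\|u\|_{L^2}$ and $\|\rho\|_{L^4}$ stay bounded. Multiplying (\ref{wave}) by $\rho$ gives
\[
\frac{d}{dt}\av{\rho u}=\av{u^2}-m^2-\av{|\nabla\sigma|^2}+\av{\rho f(u)} .
\]
We use this to eliminate the gradient from (\ref{Q}):
\begin{equation}
2Q=m^2+2\av{u(1-u)}-\av{\rho f(u)}+\frac{d}{dt}\av{\rho u}. \label{vir}
\end{equation}
Since $f=u\cdot u(1-u)$ and $\av{u^4}\le C(1+d)$, H\"older's inequality yields
\[
|\dot m|\le Cd^{1/2},\qquad |\av{u(1-u)}|\le d^{1/2},\qquad |\av{\rho f(u)}|\le C(d^{1/2}+d^{3/4}).
\]
For fixed $L$, the integrals of these three quantities over $[t,t+L]$ tend to zero as $t\to\infty$. Averaging (\ref{vir}) over that interval gives
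\[
\limsup_{t\to\infty}|m(t)^2-2Q_\infty|\le C/L .
\]
As $L$ is arbitrary, $m^2\to2Q_\infty$. Moreover $m=\av{u^2}+\av{u(1-u)}\ge-d^{1/2}$, and the same averaging gives $\liminf m\ge0$. Thus $m\to\sqrt{2Q_\infty}$.

Finally, the distance from $u$ to the set $\{0,1\}$ is at most $2|u(1-u)|$. It therefore tends to zero in $L^2([t,t+1]\times\Sigma)$. Together with (\ref{Q}), this proves the following.

\begin{theorem}
For every finite-energy solution of (\ref{wave}) there is a number $\theta\in[0,1]$ such that
\[
\lim_{t\to\infty}m=\theta,\qquad \lim_{t\to\infty}Q=\tfrac12\theta^2 .
\]
For $0<\delta<\frac12$, the fractions of $[t,t+1]\times\Sigma$ on which $|u-1|<\delta$ and $|u|<\delta$ tend to $\theta$ and $1-\theta$. One has $\theta>0$ if and only if $Q(t)>0$ at some time, and then $\theta\ge\sqrt{2Q(t)}$. The current tends in $L^2$ to the trivial vacuum if and only if $\theta=0$, and to the condensate if and only if $\theta=1$.
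\end{theorem}

We say that a solution {\it condenses} if $\theta>0$, and condenses {\it completely} if $\theta=1$. The theorem cannot be sharpened for general $\Sigma$. On a flat torus, take a periodic function $\chi(x_1)$ with values in $\{0,1\}$ and any prescribed mean $\theta$. Then
\[
\sigma=\theta t+\int_0^{t+x_1}(\chi(y)-\theta)\,dy
\]
has $\Box\sigma=0=f(u)$. It is a solution with $Q\equiv\theta^2/2$.

\subsection{Weak inhomogeneities}

Let $\Pi$ remove the mean of a function, and let $\Omega=\sqrt{-\Delta}$ act on functions of mean zero. Put
\[
v=u-m,\qquad z=v+i\Omega\rho,\qquad \|z\|_j^2=\av{|\Omega^jz|^2},
\]
and denote the associated real inner product by $(\cdot,\cdot)_j$. We use the abbreviations
\[
a^2=\tfrac12\|z\|_0^2=\tfrac12\av{v^2+|\nabla\sigma|^2},\qquad b=\|z\|_2 ,
\]
so that $Q=m-\frac12m^2-a^2$ and $\|v\|_{L^\infty}\le Cb$. The initial values of $m$ and $a$ are $m_0$ and $a_0$. Equation (\ref{wave}) is equivalent to
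\begin{align}
\dot m&=f(m)+p, & p&=(1-3m)\av{v^2}-\av{v^3}, \label{mean}\\
\dot z&=i\Omega z+G, & G&=f'(m)v+(1-3m)\Pi v^2-\Pi v^3 . \label{z}
\end{align}
Fix $\mu\ge1$. From now on, positive constants $c,C$ and the symbols $O$, $\asymp$ depend only on $\Sigma$ and $\mu$, unless stated otherwise.

Suppose that $|m|\le\mu$ and $|v|\le1$. Since $G=\Pi[f(m+v)-f(m)]$, we have $\|G\|_0\le C\|u\|_{L^\infty}\|v\|_0$. It follows that
\begin{equation}
\Big|\frac{d}{dt}a^2\Big|=|\av{vG}|\le C\|u\|_{L^\infty}\av{v^2}. \label{adot}
\end{equation}
In particular $a$ cannot reach zero if $a_0>0$. Next, $\|\rho\|_0\le Ca$ gives
\begin{equation}
\frac{d}{dt}\av{\rho v}=2\av{v^2}-2a^2+\av{\rho G}\le C\av{v^2}-a^2 . \label{equi}
\end{equation}
With (\ref{adot}) and $|\av{\rho v}|\le Ca^2$, this implies $\frac{d}{dt}(\av{\rho v}/a)\le C\av{v^2}/a-a$. Therefore
\begin{equation}
\int_{t_1}^{t_2}a\,dt\le C\int_{t_1}^{t_2}\frac{\av{v^2}}{a}\,dt+C\big(a(t_1)+a(t_2)\big). \label{obs}
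\end{equation}
We shall need two further facts, valid on every $\Sigma$.

\medskip
\noindent{\bf (A)} {\it There is $\epsilon>0$ such that $m_0\ge0$ and $0<m_0+b(0)\le\epsilon$ imply $\theta>0$.}

\smallskip
Suppose that $\theta=0$, so that $Q\le0$ at all times. Then $a_0>0$, and $Q(0)\ge-a_0^2$. Fix $L$. For small $\epsilon$, continuous dependence and (\ref{adot}) give $|u|\le\frac12$ and $a_0/2\le a\le2a_0$ on $[0,L]$. There $d\ge\frac14\av{v^2}$, so (\ref{mono}) gives $\int_0^L\av{v^2}dt\le4a_0^2$. Now (\ref{obs}) reads $La_0\le Ca_0$, with $C$ independent of $L$. This is false for large $L$.

\medskip
\noindent{\bf (B)} {\it Let $\lambda_1$ be the first positive eigenvalue of $-\Delta$, and put $\gamma_1=\frac12{\rm Re}(1-\sqrt{1-4\lambda_1})$. There is $\epsilon_1>0$ such that, if $\frac14\le m\le\mu$ and $b\le\epsilon_1$ at some instant, then}
\begin{equation}
e^{\gamma t}\big(\|u-1\|_{H^2}+\|\nabla\sigma\|_{H^2}\big)\to0\qquad\mbox{\it for every }\gamma<\gamma_1 . \label{exp}
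\end{equation}

Indeed, $w=\sigma-t$ satisfies
\begin{equation}
w_{tt}+w_t-\Delta w=-2w_t^2-w_t^3 . \label{w}
\end{equation}
Let $E=\|w_t\|_{H^2}+\|\nabla w\|_{H^2}$. Expansion in eigenfunctions shows that the linear flow decays like $e^{-\gamma t}$ in this seminorm, for each $\gamma<\gamma_1$. While $E\le1$, Duhamel's formula gives
\[
E(t)\le C_\gamma e^{-\gamma t}E(0)+C_\gamma\int_0^te^{-\gamma(t-t')}E(t')^2dt' .
\]
Small $E$ therefore decays at that rate. Homogeneous solutions starting in $[\frac14,\mu]$ enter any neighbourhood of $u=1$ within a bounded time, and continuous dependence completes the proof.

\subsection{The spherical universe}

Let $\Sigma$ be the sphere of radius $R$, and let $z(0)\in H^4$ be non-zero. If $m_0<0$, the homogeneous background relaxes to zero like $-1/t$, and at linear order the inhomogeneity decays at the same rate. The outcome is decided by non-linear terms, which may act for an exponentially long time. We first show that the quadratic self-interaction of $v$ averages out.

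Spherical harmonics $Y_k$ of degree $k\ge1$ have frequency $\omega_k$, where
\[
R\,\omega_k=\sqrt{k(k+2)}=k+1-\delta_k,\qquad 0<\delta_k\le2-\sqrt3 .
\]
By antipodal parity, $\av{Y_kY_lY_n}=0$ unless $k+l+n$ is even. In that case $\pm(k+1)\pm(l+1)\pm(n+1)$ is odd, and so
\begin{equation}
|\pm\omega_k\pm\omega_l\pm\omega_n|\ge\xi_0:=(3\sqrt3-5)/R>0 . \label{gap}
\end{equation}
Choose a real $h\in L^1(\mathbb R)$ with $\int h(r)e^{i\xi r}dr=1/(i\xi)$ for $|\xi|\ge\xi_0$. It exists because a smooth odd extension of $1/\xi$ lies in $H^1(\mathbb R)$, and is thus the Fourier transform of an integrable function. For $j=0,4$, and with $v={\rm Re}\,z$, define
\[
c_j(z)=(v,\Pi v^2)_j,\qquad K_j(z)=\int h(r)\,c_j(e^{ir\Omega}z)\,dr,\qquad P_j=\tfrac12(\rho,v)_j .
\]
If $z$ is a finite sum of harmonics, $c_j(e^{it\Omega}z)$ is a trigonometric polynomial whose frequencies obey (\ref{gap}). Hence
\begin{equation}
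\frac{d}{dt}K_j(e^{it\Omega}z)=c_j(e^{it\Omega}z). \label{hom}
\end{equation}
We now use the standard product estimate for functions of mean zero,
\[
\|\Pi(yy')\|_j\le C\big(\|y\|_2\|y'\|_j+\|y\|_j\|y'\|_2\big),\qquad j=0,2,4 .
\]
Since $e^{ir\Omega}$ preserves all these norms, it gives
\[
|K_j(z)|\le Cb\|z\|_j^2,\qquad |dK_j(z)y|\le C\big(b\|z\|_j\|y\|_j+\|z\|_j^2\|y\|_2\big).
\]
By density, (\ref{hom}) holds for all $z\in H^4$. For $|m|\le\mu$ and $b\le1$, the product estimate also gives
\[
\|G\|_j\le C(|m|+b)\|z\|_j,\qquad \|\Pi v^3\|_j\le Cb^2\|z\|_j .
\]
Put $q_j=\|v\|_j^2-\frac12\|z\|_j^2$. Along solutions of (\ref{z}) we then have
\begin{align*}
\frac{d}{dt}\ln\|z\|_j&=\tfrac12f'(m)+\frac{f'(m)q_j+(1-3m)c_j}{\|z\|_j^2}+O(b^2),\\
\dot P_j&=q_j+O\big((|m|+b)\|z\|_j^2\big),\\
\dot K_j&=c_j+O\big(b(|m|+b)\|z\|_j^2\big).
\end{align*}
Define
\[
B_j=\frac{f'(m)P_j+(1-3m)K_j}{\|z\|_j^2}=O(|m|+b).
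\]
We have $f'(m)=O(|m|)$, $\dot m=O(m^2+b^2)$ and $\frac{d}{dt}\ln\|z\|_j=O(|m|+b)$. Differentiating $B_j$ and subtracting therefore leaves
\begin{equation}
\frac{d}{dt}\big(\ln\|z\|_j-B_j\big)=\tfrac12f'(m)+O(m^2+b^2),\qquad j=0,4 . \label{nf}
\end{equation}
So the low and the high norm evolve by the same factor, up to errors that we shall show to be integrable. This leads to the main result.

\begin{theorem}
Let $\Sigma$ be the sphere of radius $R$. Let $|m_0|\le\mu$ and $A=\|z(0)\|_4>0$.
\begin{enumerate}
\item[(a)] There is $\epsilon(R,\mu)>0$ such that every solution with $A\le\epsilon$ condenses.
\item[(b)] For every $\kappa$ there is $\epsilon(R,\mu,\kappa)>0$ such that every solution with $A\le\epsilon$ and $A\le\kappa a_0$ condenses completely and satisfies (\ref{exp}).
\item[(c)] In case (b), let $T$ be the first time at which $m\ge\frac14$. If $m_0\le0$, then
\begin{equation}
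\frac{c}{a_0}\,e^{c\,m_0^2/a_0^2}\le T\le\frac{C}{a_0}\,e^{C\,m_0^2/a_0^2}. \label{Tb}
\end{equation}
If $a_0\to0$ with $\kappa$ fixed and $m_0/a_0\to s_*\in\mathbb R$, then
\begin{equation}
a_0T\longrightarrow e^{s_*^2/2}\int_{s_*}^\infty e^{-r^2/2}\,dr . \label{Mills}
\end{equation}
\end{enumerate}
\end{theorem}

Part (b) applies to every smooth inhomogeneity of fixed shape and small enough amplitude.

To prove the theorem we may assume $m_0<\frac14$, by (B). Choose $\eta\le1$ so that $b\le\eta$ implies $|v|\le\frac18$. Let $I=[0,t_*)$ be the largest interval on which
\begin{equation}
m<\tfrac14,\qquad b<\eta,\qquad \int_0^tb^2dt'<1 . \label{boot}
\end{equation}
If $t_*$ is finite, one of these becomes an equality at $t_*$. On $I$, equation (\ref{mean}) gives $p\ge\frac18\av{v^2}$ and $\dot m\ge f(m)\ge\frac34m^2$. Hence $m\ge-\mu$, $p\asymp\av{v^2}$ and $\int_Im^2dt\le C$. Define
\[
\beta=a_0\exp\Big(\tfrac12\int_0^tf'(m)\,dt'\Big).
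\]
Integrating (\ref{nf}), and using $b^2\le\|z\|_0\|z\|_4$, we obtain on $I$
\begin{equation}
a\asymp\beta,\qquad \|z\|_4\asymp\frac{A}{a_0}\,\beta,\qquad b^2\le C\frac{A}{a_0}\,\beta^2 . \label{comp}
\end{equation}

Next let $F(m)=m\sqrt{1-m}$. Then $F^2=f$, and $F'\asymp1$ on $[-\mu,\frac14]$. The ratio $s=F(m)/\beta$ obeys the exact equations
\begin{equation}
\dot s=F'(m)\,\frac{p}{\beta},\qquad \dot\beta=F'(m)\,s\beta^2 . \label{sb}
\end{equation}
Thus $s$ never decreases, and $\dot s\asymp\av{v^2}/a\le C\beta$. Introduce the time $\tau=\int_0^t\beta\,dt'$. Since $\beta\le Ca\le C$ on $I$, equations (\ref{obs}) and (\ref{sb}) give
\begin{equation}
\tau(t_2)-\tau(t_1)\le C\big(s(t_2)-s(t_1)+1\big),\qquad \frac{d\ln\beta}{d\tau}=F'(m)\,s . \label{tau}
\end{equation}
The first relation says that $s$ cannot stall. Fix $S\ge1$, put $s_0=s(0)$, and let $I_S$ be the initial part of $I$ on which $s\le S$. We need three estimates.

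\smallskip
\noindent(i) While $s\le-1$ we have $\dot\beta\le-c\beta^2$. On this part $\beta\le a_0$ and $\int\beta^2dt\le Ca_0$. While $-1\le s\le S$, the variations of $\tau$ and of $\ln\beta$ are bounded in terms of $S$, by (\ref{tau}). Since $\beta^2dt=\beta\,d\tau$, it follows that
\begin{equation}
\sup_{I_S}\beta+\int_{I_S}\beta^2dt\le C_S\,a_0 . \label{i}
\end{equation}

\noindent(ii) Put $\Gamma=|s_0|+S+1$. On $I_S$ we have $|s|\le\Gamma$ and $\tau\le C\Gamma$. Hence
\begin{equation}
\inf_{I_S}\beta\ge a_0e^{-C\Gamma^2},\qquad |I_S|\le a_0^{-1}e^{C\Gamma^2}. \label{ii}
\end{equation}

\noindent(iii) On $I\setminus I_S$ we have $0<m<\frac14$ and $\beta^2\le f(m)/S^2\le\dot m/S^2$. Hence
\begin{equation}
\sup_{I\setminus I_S}\beta^2+\int_{I\setminus I_S}\beta^2dt\le S^{-2}. \label{iii}
\end{equation}
Also, $\dot m\ge\frac34m^2$ shows that
\begin{equation}
t_*-t\le\frac{4}{3m(t)}\qquad\mbox{whenever }m(t)>0 . \label{rest}
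\end{equation}
By (\ref{ii}) and (\ref{rest}), $t_*$ is finite.

\medskip
For part (a), take $S=1$. By (\ref{comp}), (\ref{i}) and $a_0\le CA$, we have on $I_1$
\[
b^2\le CA^2,\qquad \int_{I_1}b^2dt\le CA,\qquad F(m)\le\beta\le CA .
\]
For small $A$, none of the conditions (\ref{boot}) can fail while $s\le1$. So there is a first time $t_1\in I$ with $s(t_1)\ge1$, and $\beta(t_1)\le Ca_0$. At that time $\frac14>m\ge F(m)\ge\beta$. Consequently
\[
Q=m-\tfrac12m^2-a^2\ge\tfrac78\beta-C\beta^2>0 ,
\]
and Theorem 1 gives $\theta>0$.

For part (b), the estimates (\ref{comp}), (\ref{i}) and (\ref{iii}) give
\[
\sup_Ib^2+\int_Ib^2dt\le C\kappa\,(C_Sa_0+S^{-2}).
\]
Choose first $S$ large and then $\epsilon$ small, so that the right side is less than $\min(\eta,\epsilon_1)^2$. Only the first condition in (\ref{boot}) can then fail at $t_*$. Thus $T=t_*$, $m(T)=\frac14$ and $b(T)\le\epsilon_1$, and (B) applies.

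For part (c), note that $|s_0|\asymp|m_0|/a_0$. The upper bound in (\ref{Tb}) follows from (\ref{ii}) with $S=1$, and from (\ref{rest}) at $t_1$, where $m\ge\beta$. For the lower bound, observe that while $s\le0$ the inequality $\dot s\le C\beta$ gives
\[
\frac{d}{dt}\ln\beta=F's\beta\le c\,s\dot s .
\]
At the first time $t_0$ with $s=0$ we therefore have $\beta(t_0)\le a_0e^{-cs_0^2}$. While $0\le s\le1$, equation (\ref{tau}) gives $\dot s\le C\beta\le C\beta(t_0)$. This stage lasts at least $c/\beta(t_0)$, which proves (\ref{Tb}).

It remains to prove (\ref{Mills}). Fix $S>|s_*|+1$, and let the constants now depend on $S$ and $\kappa$. On $I_S$ we have $\beta\asymp a_0$ and $|m|+b=O(a_0)$, and the length of $I_S$ is $O(1/a_0)$. Hence (\ref{nf}) improves to $a=\beta(1+O(a_0))$. Also $F'=1+O(a_0)$, and (\ref{mean}) and the identity in (\ref{equi}) give
\[
p=\beta^2+\dot P_0+O(a_0^3).
\]
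The corrected variable $\tilde s=s-P_0/\beta=s+O(a_0)$ then satisfies
\[
\dot{\tilde s}=\beta+O(a_0^2),\qquad \dot\beta=\tilde s\beta^2+O(a_0^3).
\]
As functions of $a_0t$, the pair $(\tilde s,\beta/a_0)$ converges uniformly to the solution of $s'=y$, $y'=sy^2$ that starts at $(s_*,1)$. On this solution $y=e^{(s^2-s_*^2)/2}$. The time $t_S$ at which $s=S$ therefore obeys
\[
a_0t_S\to\int_{s_*}^Se^{(s_*^2-r^2)/2}dr .
\]
By (\ref{rest}) and $m(t_S)\ge S\beta(t_S)$,
\[
\limsup a_0(T-t_S)\le\frac{4}{3S}\,e^{(s_*^2-S^2)/2}.
\]
Letting $S\to\infty$ gives (\ref{Mills}) and completes the proof.

\subsection{Signature change and the mass scale}

Return to a general $\Sigma$. Attach a compact Euclidean domain $X$ with $\partial X=\Sigma$ to the Lorentzian domain at $t=0$. An example is a hemisphere, as in \cite{HHS}. We require $\sigma$ and $u$ to be continuous across $\Sigma$, in the manner of \cite{DMT}. Prescribe $\sigma|_\Sigma=\varepsilon\psi$, with $\psi$ smooth and non-constant.

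The linearization of (\ref{ell}) at zero is the Dirichlet problem for $\Delta_X$, which is invertible in H\"older spaces \cite{GT}. For small $\varepsilon$, the inverse function theorem gives a solution with $\|\sigma\|_{C^{5,\alpha}(X)}=O(\varepsilon)$. By Section 2 it is the only one. Gauss's theorem gives
\[
{\rm vol}(\Sigma)\,m_0=\int_Xu^2(1+gl_0u)\ge0,\qquad m_0=O(\varepsilon^2).
\]
The Lorentzian data also satisfy $A=O(\varepsilon)$ and $a_0\ge c\varepsilon$, with constants depending on $X$, $N$ and $\psi$. So (A) applies. On the sphere, parts (b) and (c) of Theorem 2 apply as well, with $s_*=0$. Restoring the unit of length, we have proved the following.

\begin{theorem}
For every smooth non-constant $\psi$ and all sufficiently small $\varepsilon>0$, the signature-changing problem has a unique solution. Its current is $O(\varepsilon)$ throughout the Euclidean domain, and it condenses in the Lorentzian domain. If $\Sigma$ is a round sphere, then $J_\mu\to N_\mu/\ell$ uniformly in space and exponentially in time, and
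\[
T=\sqrt{\frac\pi2}\;\frac{1+o(1)}{a_0}\qquad(\varepsilon\to0).
\]
\end{theorem}

The final current does not depend on the strength of the seed, and the leading waiting time does not involve $l_0$. Under Hayward's stronger junction condition \cite{Hay}, one has $u=0$ on $\Sigma$, and the field on $X$ is constant. Condensation then needs a disturbance on the Lorentzian side. By (A), any small non-constant $\sigma$ with $u=0$ is enough.

We can now examine the mass scale. By (\ref{w}), a mode with Laplace eigenvalue $\lambda$ about the condensate behaves as $e^{-\gamma t}$, where
\begin{equation}
\gamma^2-\gamma/\ell+\lambda=0 .
\end{equation}
At $\lambda=0$ one root vanishes, as the rescaling symmetry requires. There is thus no mass term about either vacuum. On the sphere, the two rates of the lowest inhomogeneous mode have product $3/R^2$, whatever the value of $l_0$. For $R\gg\ell$ the slower one is close to $3\ell/R^2$. The scale $1/R^2$ does appear in the exact theory, but as the gap of the spatial Laplacian. The estimate $\Lambda\sim1/R^2$ of \cite{Sal,Dar} rests on a Higgs mass, and so it does not follow from (\ref{law}).

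\section{Conclusion}

The connection between signature change and vacuum condensation proposed in \cite{Dar} holds for the exact field equation, provided the condensate is identified with the current. A compact Euclidean domain cannot generate a current by itself. In a Lorentzian domain every finite-energy state has an order parameter, and a weak seed inherited from the Euclidean side makes it positive. On the sphere, the absence of three-wave resonances gives more. Near the homogeneous states, the trivial vacuum attracts only the exactly homogeneous ones with $N^\mu J_\mu\le0$. Small inhomogeneities of fixed shape end in the pure condensate, after a time given by (\ref{Tb}) and (\ref{Mills}).

These results are classical and concern a fixed geometry with compact space sections. The smallness thresholds depend on $R/\ell$, and we have not estimated them. We have not decided whether large data on the sphere can end with $0<\theta<1$, as they can on the torus. Nor have we derived a cosmological constant, which would require coupling the divergence law to gravity.

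\end{document}
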